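\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\Kth}{\mathrm K}
\newcommand{\Rint}{\mathcal R^{\mathrm{int}}}
\num​berwithin{equation}{section}

\begin{document}
\title{Brauer Lifting for Reductive $p$-adic Groups via Algebraic Families}
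\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible $\overline{\mathbb F}_\ell$-representation of a reductive $p$-adic group, $\ell\neq p$, has a multiple which is the reduction of a virtual integral $\ell$-adic representation. The multiple depends only on the relative root system, and its prime factors divide the order of the Weyl group. We deduce an $\ell$-modular version of Kazhdan's theorem on elliptic characters.
\end{abstract}
\maketitle

\section{Introduction}

A basic theorem of Brauer says that every representation of a finite group in characteristic $\ell$ is, in the Grothendieck group, the reduction of a virtual representation in characteristic zero (\cite[Theorem 33]{Ser}). This is what allows one to study modular representations through ordinary characters, even though irreducible representations often do not lift.

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and let $k=\overline{\mathbb F}_\ell$ with $\ell\ne p$. Vign\'eras (\cite{Vig96}) constructed a reduction map
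$$r_\ell\colon\Rint(G)\to\mathcal R_k(G)$$
from the Grothendieck group of integral $\Ql$-representations of finite length to that of $k$-representations of finite length. The analogue of Brauer's theorem would be the surjectivity of $r_\ell$. It holds for $\GL_n(F)$, where it is an ingredient of Dat's modular Jacquet--Langlands correspondence (\cite{Dat12}), and for the inner forms of $\GL_n(F)$ by work of M\'inguez--S\'echerre (\cite{MS14}). Both proofs rest on a classification of the irreducible representations. Lifts for classical groups at banal primes are the subject of recent work of Droschl (\cite{Dro}). For general $G$ and $\ell$, the best result we know of is that every irreducible $k$-representation is a \emph{constituent} of some reduction (\cite{Dat05}, \cite{DHKM}). This does not even imply that the cokernel of $r_\ell$ is torsion. Brauer's proof does not carry over, since neither tensor products nor induction from compact open subgroups preserve finite length.

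The aim of this paper is to prove the following result, which needs no assumption on $G$, on $F$ or on $\ell\neq p$. We write $W$ for the relative Weyl group of $G$.

\begin{mainthm}[Theorem \ref{main}]\label{A}
There is a positive integer $N_G$, which depends only on the relative root system of $G$ and whose prime factors divide $|W|$, such that
$$N_G\cdot\mathcal R_k(G)\subseteq r_\ell(\Rint(G)).$$
In particular $r_\ell$ becomes surjective after inverting $|W|$.
\end{mainthm}

We do not know whether one can take $N_G=1$, so the question stays open at the primes dividing $|W|$. These primes play no role in character theory. If $F$ has characteristic zero, Theorem \ref{A} expresses the Brauer character $\Theta_x$ of any $x\in\mathcal R_k(G)$ through Harish-Chandra characters. Kazhdan (\cite{Kaz}) showed that a virtual complex representation is a linear combination of properly induced ones if its character vanishes on the regular elliptic set. We obtain the modular analogue, in which only the $\ell$-regular elements matter, as for finite groups.

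\begin{mainthm}[Theorem \ref{elliptic}]\label{B}
Suppose that $F$ has characteristic zero and that $G$ has compact center. Then $x\in\mathcal R_k(G)$ is a rational linear combination of properly parabolically induced representations if and only if $\Theta_x$ vanishes at all regular elliptic elements which are $\ell$-regular.
\end{mainthm}

Our method has a parallel in the theory of local factors in algebraic families. To prove that twisted doubling zeta integrals are rational, Girsch (\cite[Sections 8 and 9]{Gir}) uses a filtration on whose bottom piece the problem is easy, and annihilates every other graded piece by a polynomial. The polynomials are relations satisfied by central elements of Levi subgroups, and they exist by the finiteness theorem of Dat--Helm--Kurinczuk--Moss (\cite{DHKM}). We use this idea for the orbit filtration of an induced representation, and our argument for a filtration of the whole category has a similar shape. Here is an outline.

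By the Schneider--Stuhler resolution and Brauer's theorem for finite groups, an irreducible $k$-representation has a virtual lift which is \emph{finitely generated}. Such a lift is a family of representations over the Bernstein center, and we must replace it by one of finite length. So we filter the category of finitely generated representations by the dimension of the support. The bottom piece consists of the representations of finite length, and the other graded pieces are made of generic points of non-constant families. Polynomial relations for central elements show that such a generic point is parabolically induced. Hence a certain polynomial $\mathbb A$ in the induction and restriction functors annihilates the $\Kth$-theory of all graded pieces but the bottom one. The statement for $\Kth_0$ in characteristic zero produces a candidate lift of finite length. The statement for $\Kth_1$ in characteristic $\ell$ shows that its reduction is the desired one, up to induced representations and a factor built from divisors of $|W|$.

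Several ingredients are due to others. The operator $\mathbb A$ was introduced by Bernstein--Deligne--Kazhdan (\cite{BDK}) and was used with modular coefficients by Ciubotaru--He (\cite{CH}). For complex coefficients, d\'evissage by the dimension of the support goes back to Bernstein and is developed in \cite{Dat00}. The use of valuations in Section \ref{secval} is taken from Dat's theory of $\nu$-tempered representations (\cite{Dat05}). The results of that section are close to results of \cite{Dat05}, \cite{Dat09} and \cite{DHKM}, and we include proofs in order to have exactly the statements we need.

\section{Notation and Conventions}

The field $F$ may have any characteristic. It has a uniformizer $\varpi_F$ and a residue field of order $q$. We do not distinguish a group from its $F$-points. We fix an isomorphism $\Ql\cong\mathbb C$, which singles out $\sqrt q$, and we set $\KK=\mathbb Q_\ell^{\mathrm{ur}}(\sqrt q)$. Its ring of integers $\OO$ is a henselian discrete valuation ring with residue field $k$ and uniformizer $\varpi$. All coefficient rings are $\OO$-algebras and all representations are smooth.

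We fix a maximal split torus $S$ of $G$ and a minimal parabolic subgroup containing it, and we let $s$ be the semisimple $F$-rank of $G$. All parabolic and Levi subgroups contain the centralizer of $S$. A Levi subgroup $M$ has Weyl group $W_M$ and maximal split central torus $S_M$. We put
$$\Lambda_M=\{\xi(\varpi_F)\mid\xi\in X_*(S_M)\},\qquad\Lambda=\Lambda_G.$$
Any character of $\Lambda_M$ with values in an algebraically closed field extends to an unramified character of $M$. We equip $\mathfrak a^*=X^*(S)\otimes\mathbb R$ with a $W$-invariant inner product. Let $\mathfrak a_M^*$ be the orthogonal complement of the roots of $M$ and $\pr_M$ the orthogonal projection onto it. Restriction identifies $\mathfrak a_M^*$ with $\Hom(X_*(S_M),\mathbb R)$.

We write $i_P^G$ and $r_P^G$ for normalized parabolic induction and restriction. A representation is cuspidal if all its proper Jacquet modules vanish. If $P$ and $P'$ have Levi subgroups $M$ and $M'$, then by the geometric lemma $r_{P'}^Gi_P^G(\sigma)$ has a filtration with graded pieces
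\begin{equation}\label{geom}
i^{M'}_{M'\cap wPw^{-1}}\bigl(w\cdot r^M_{M\cap w^{-1}P'w}(\sigma)\bigr),\qquad w\in W_{M'}\backslash W/W_M.
\end{equation}
Let $L$ be an algebraically closed field. We freely use the following facts from \cite[Chapter II]{Vig96}. Irreducible $L$-representations are admissible, satisfy Schur's lemma, and embed into representations induced from irreducible cuspidal ones. The functors $i_P^G$ and $r_P^G$ preserve finite length. We denote by $\mathcal R_L(G)$ the Grothendieck group of $L$-representations of finite length, and by $\mathcal I_L(G)$ the subgroup generated by the classes $[i_P^G(\sigma)]$ with $P\neq G$. A constituent is an irreducible subquotient, and $\omega_\sigma$ is the central character of an irreducible $\sigma$.

A $\Ql$-representation $V$ of finite length is integral if it contains a $G$-stable $\overline{\mathbb Z}_\ell$-submodule $\mathcal L$ such that $\mathcal L^H$ is a lattice in $V^H$ for all open pro-$p$ subgroups $H$. Then $r_\ell[V]=[\mathcal L\otimes k]$ does not depend on $\mathcal L$ (\cite[II.5.11]{Vig96}). The map $r_\ell$ commutes with parabolic induction.

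\section{Background in Representation Theory}

\subsection{Finiteness Results}
Let $\mathfrak Z$ be the center of the category of $\OO[G]$-modules. It acts on an irreducible representation $V$ over an algebraically closed field $L$ through a homomorphism $\zeta_V\colon\mathfrak Z\to L$.

\begin{theorem}[Theorem 1.2 and Corollary 1.5 in \cite{DHKM}]\label{dhkm}\leavevmode
\begin{enumerate}
\item Let $V$ be a finitely generated $\OO[G]$-module. The image of $\mathfrak Z$ in $\End_{\OO[G]}(V)$ is a finitely generated $\OO$-algebra, and $V^H$ is a finite $\mathfrak Z$-module for every compact open subgroup $H$.
\item Parabolic induction preserves finite generation.
\end{enumerate}
\end{theorem}

In the situation of (1) the ring $\End_{\OO[G]}(V)$ is finite over $\mathfrak Z$, since it embeds into $\End_{\mathfrak Z}(V^H)$ for small $H$. As in \cite[Proposition 3.5]{Gir}, this gives polynomial relations for central elements.

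\begin{proposition}\label{poly}
Let $P$ be a parabolic subgroup with Levi subgroup $M$, let $\sigma$ be an irreducible representation of $M$ over an algebraically closed field $L$, and let $V$ be a constituent of $i_P^G(\sigma)$. Then $\omega_\sigma(a)$ is integral over $\zeta_V(\mathfrak Z)$ for all $a\in\Lambda_M$.
\end{proposition}
\begin{proof}
Choose a compact open subgroup $H$ of $M$ with $\sigma^H\ne0$ and put $\Sigma=\cInd_H^M(\OO)$. The element $a$ defines an endomorphism of $\Sigma$, and hence of the finitely generated module $i_P^G(\Sigma)$. The latter endomorphism is a root of a monic polynomial $Q\in\mathfrak Z[X]$. The relation passes to the quotient $i_P^G(\sigma)$ of $i_P^G(\Sigma)\otimes_{\OO}L$, where $a$ acts by the scalar $\omega_\sigma(a)$. So $\omega_\sigma(a)$ is a root of $\zeta_V(Q)$.
\end{proof}

For a standard Levi subgroup $M$, with standard parabolic subgroup $P$, we put $T_M=i_P^G\circ r_P^G$. This functor is exact and commutes with direct sums and with base change.

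\begin{lemma}\label{linear}
The functor $T_M$ preserves finite generation and preserves the property that $\Lambda$ acts trivially. It is $\mathfrak Z$-linear, i.e.\ $T_M(z_V)=z_{T_M(V)}$ for all $z\in\mathfrak Z$ and all $V$.
\end{lemma}
\begin{proof}
The functor $r_P^G$ preserves finite generation by the Iwasawa decomposition, and $i_P^G$ does so by Theorem \ref{dhkm}. The claim about $\Lambda$ is clear. It suffices to check linearity for $V=\cInd_H^G(\OO)$ with $H$ compact open. By exactness $T_M(V)$ is then torsion-free, so it embeds into $T_M(V\otimes_{\OO}\mathbb C)$. For complex representations the identity is a standard consequence of Bernstein's description of the center (\cite{BD}, see also \cite[Section 2]{BDK}).
\end{proof}

\subsection{Finitely Generated Representations}\label{seccat}
The decomposition by depth (\cite[Appendix A]{Dat09}) writes the category of $\OO[G]$-modules as the product of a sequence of subcategories, each with a finitely generated projective generator. Fix an integer $r$, and let $\mathcal S$ be the category of modules in the product of the first $r$ factors on which $\Lambda$ acts trivially. Any given finitely generated module with trivial action of $\Lambda$ lies in $\mathcal S$ once $r$ is large. By Lemma \ref{linear} the functors $T_M$ preserve $\mathcal S$.

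Taking $\Lambda$-coinvariants yields a finitely generated projective generator of $\mathcal S$. So $\mathcal S$ is equivalent to the category of modules over a ring $\mathcal H$. By Theorem \ref{dhkm}, the image $Z$ of $\mathfrak Z$ in $\mathcal H$ is a finitely generated $\OO$-algebra and $\mathcal H$ is finite over $Z$. In particular $\mathcal H$ is noetherian. For an $\OO$-algebra $R$, the $R[G]$-modules in $\mathcal S$ correspond to modules over $\mathcal H_R=\mathcal H\otimes_{\OO}R$.

For $E\in\{k,\KK\}$ let $\mathcal C_E$ be the abelian category of finitely generated $\mathcal H_E$-modules. Let $\mathcal C_E^j$ be the Serre subcategory of modules whose support in $\operatorname{Spec}(Z\otimes_{\OO}E)$ has dimension at most $j$. It is stable under the $T_M$, again by Lemma \ref{linear}. The objects of $\mathcal C_E^0$ are the finite-dimensional $\mathcal H_E$-modules, i.e.\ the representations of finite length. Hence $\Kth_0(\mathcal C_k^0)$ is a subgroup of $\mathcal R_k(G)$.

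\subsection{Resolutions}
Let $\mathcal F$ be a set of representatives for the finitely many orbits of facets in the reduced building of $G$. For $\phi\in\mathcal F$ let $G_\phi$ be its stabilizer, $\epsilon_\phi$ the orientation character of $G_\phi$, and $U_\phi$ the Schneider--Stuhler subgroup of some level. It is an open normal pro-$p$ subgroup of $G_\phi$, and $G_\phi/\Lambda U_\phi$ is finite.

\begin{theorem}[\cite{SS}, \cite{Vig97}, \cite{MeS}]\label{resolution}
Let $V$ be a representation of finite length over $k$ or $\mathbb C$. If the level is large enough, then $V$ has a finite resolution whose $i$-th term is
$$\bigoplus_{\phi\in\mathcal F,\ \dim\phi=i}\cInd_{G_\phi}^G(V^{U_\phi}\otimes\epsilon_\phi).$$
\end{theorem}

\section{Representations over Valued Fields}\label{secval}

In this section $L$ is an algebraically closed field with a valuation $\nu\colon L^\times\to\mathbb R$ whose valuation ring $\mathfrak o$ contains the image of $\OO$. Note that $\nu(\sqrt q)=0$. We show that irreducible representations on which $\mathfrak Z$ does not act through $\mathfrak o$ are parabolically induced.

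\subsection{Bounded Representations}
\begin{definition}
Let $\sigma$ be an irreducible $L$-representation of a Levi subgroup $M$.
\begin{enumerate}
\item The \emph{slope} $e(\sigma)\in\mathfrak a_M^*$ is given by $\langle e(\sigma),\xi\rangle=\nu(\omega_\sigma(\xi(\varpi_F)))$ for $\xi\in X_*(S_M)$.
\item We call $\sigma$ \emph{pure of slope $\lambda$} if all constituents of all its Jacquet modules, including $\sigma$ itself, have slope $\lambda$.
\item An irreducible representation $V$ of $G$ is \emph{bounded} if $\zeta_V(\mathfrak Z)\subseteq\mathfrak o$.
\end{enumerate}
\end{definition}

Twisting by an unramified character $\chi$ of $M$ adds $e(\chi)$ to the slopes of all constituents of all Jacquet modules. If $M\subseteq M'$, then the constituents of a representation of $M'$ parabolically induced from $\sigma$ have slope $\pr_{M'}(e(\sigma))$. Applying Proposition \ref{poly} to $a$ and to $a^{-1}$ gives
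\begin{equation}\label{slopezero}
i_P^G(\sigma)\text{ has a bounded constituent}\ \Longrightarrow\ e(\sigma)=0.
\end{equation}
For a dominant $\xi\in X_*(S)$ let $P_\xi$ be the standard parabolic subgroup whose roots are the $\alpha$ with $\langle\alpha,\xi\rangle\geq0$.

\begin{proposition}\label{bounded}
For an irreducible representation $V$ of $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is bounded.
\item[(b)] $V$ is pure of slope $0$.
\item[(c)] $\langle e(\tau),\xi\rangle\geq0$ for all dominant $\xi$ and all constituents $\tau$ of $r^G_{P_\xi}(V)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a) and let $\tau$ be a constituent of $r_P^G(V)$. This module is the direct sum of its generalized eigenspaces for $\Lambda_M$, so it has an irreducible quotient $\tau'$ with $e(\tau')=e(\tau)$. Then $V$ embeds into $i_P^G(\tau')$, and \eqref{slopezero} gives (b). Clearly (b) implies (c).

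Assume (c). Take $v\in V$ and $\tilde v\in\widetilde V$ with $\langle v,\tilde v\rangle=1$. By the Cartan decomposition there is a compact set $\Omega$ such that $G$ is the union of the sets $\Omega\,\xi(\varpi_F)\,\Omega$ with $\xi$ dominant. Choose an open pro-$p$ subgroup $H$ which has an Iwahori decomposition with respect to every standard parabolic subgroup and which fixes the finite sets $\Omega v$ and $\Omega^{-1}\tilde v$. Let $t_\xi$ be the endomorphism of $V^H$ given by $\xi(\varpi_F)$ followed by averaging over $H$. As usual (\cite[II.3]{Vig96}), we have $t_{\xi+\xi'}=t_\xi t_{\xi'}$, the map $V^H\to r^G_{P_\xi}(V)$ intertwines $t_\xi$ with $\xi(\varpi_F)$ up to a power of $\sqrt q$, and $t_\xi$ is nilpotent on the kernel of this map. By (c) the eigenvalues of $t_\xi$ lie in $\mathfrak o$. The monoid of dominant cocharacters is finitely generated, so the $t_\xi$ generate an $\mathfrak o$-algebra which is a finite $\mathfrak o$-module. Hence $g\mapsto\nu(\langle gv,\tilde v\rangle)$ is bounded below on $G$.

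Now let $z\in\mathfrak Z$. It preserves the submodule $\OO[G]v$. Therefore $\zeta_V(z)^n=\langle z^nv,\tilde v\rangle$ is an $\OO$-linear combination of values $\langle gv,\tilde v\rangle$, and its valuation is bounded below independently of $n\geq1$. This proves (a).
\end{proof}

\subsection{Intertwining Operators}
\begin{lemma}\label{rankone}
Let $P$ and $\overline P$ be opposite maximal parabolic subgroups with Levi subgroup $M$. Let $\rho$ be an irreducible cuspidal representation of $M$ with $e(\rho)\notin\mathfrak a_G^*$. Then $i_P^G(\rho)$ is irreducible and isomorphic to $i_{\overline P}^G(\rho)$.
\end{lemma}
\begin{proof}
After an unramified twist we may assume that $\lambda=e(\rho)$ is nonzero and orthogonal to $\mathfrak a_G^*$. By \eqref{geom}, the Jacquet modules of $i_P^G(\rho)$ for the proper standard parabolic subgroups have exactly two constituents in total. These are the $w\cdot\rho$, where $w\in W/W_M$ is such that $wPw^{-1}$, respectively $w\overline Pw^{-1}$, is standard. Exactly one of the two violates the inequality in Proposition \ref{bounded}(c). By \eqref{slopezero} no constituent of $i_P^G(\rho)$ is bounded, so every constituent has this particular $w\cdot\rho$ in its Jacquet module. By exactness there is only one constituent. The same holds for $\overline P$.

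In the filtration \eqref{geom} of $r^G_{\overline P}i_P^G(\rho)$, the piece belonging to the open orbit is $\rho$. There is at most one other piece, and it has slope $-\lambda$. So for a suitable $a\in\Lambda_M$, a linear polynomial in $a$ annihilates the other piece and is invertible on $\rho$. Hence $\rho$ is a direct summand, and Frobenius reciprocity gives a nonzero map $i_P^G(\rho)\to i^G_{\overline P}(\rho)$.
\end{proof}

For $\lambda\in\mathfrak a^*$ let $Q_\lambda=M_\lambda U_\lambda$ be the parabolic subgroup whose roots are the $\alpha$ with $(\alpha,\lambda)\geq0$. Then $\lambda\in\mathfrak a^*_{M_\lambda}$, and the stabilizer of $\lambda$ in $W$ is $W_{M_\lambda}$.

\begin{proposition}\label{structure}\leavevmode
\begin{enumerate}
\item Let $V$ be an irreducible subrepresentation of $i_P^G(\rho)$, where $\rho$ is irreducible cuspidal of slope $\lambda$. Then $V$ embeds into $i^G_{Q_\lambda}(\tau)$ for an irreducible representation $\tau$ of $M_\lambda$ which is pure of slope $\lambda$.
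\item Let $\tau$ be an irreducible representation of $M_\lambda$ which is pure of slope $\lambda$, and let $Q$ be any parabolic subgroup with Levi subgroup $M_\lambda$. Then $i_Q^G(\tau)$ is irreducible and isomorphic to $i^G_{Q_\lambda}(\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
ad (1): The Levi subgroup $M$ of $P$ is contained in $M_\lambda$. Join $P$ to $(P\cap M_\lambda)U_\lambda$ by a minimal gallery of parabolic subgroups with Levi subgroup $M$. Each wall crossed belongs to a root $\alpha$ outside $M_\lambda$, so that $(\alpha,\lambda)\ne0$. By Lemma \ref{rankone} and induction in stages, crossing it does not change the induced representation. Hence
$$i_P^G(\rho)\cong i^G_{Q_\lambda}i^{M_\lambda}_{P\cap M_\lambda}(\rho),$$
and $V$ embeds into $i_{Q_\lambda}^G(\tau)$ for a constituent $\tau$ of $i^{M_\lambda}_{P\cap M_\lambda}(\rho)$. By \eqref{geom}, a constituent of a Jacquet module of $\tau$ has slope $\pr_{M'}(w\lambda)$ with $M'\subseteq M_\lambda$ and $w\in W_{M_\lambda}$. This equals $\lambda$.

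ad (2): Let $V'$ be a constituent of $i_Q^G(\tau)$ and embed it into $i_{P'}^G(\rho')$, with $\rho'$ an irreducible cuspidal representation of $M'$. By \eqref{geom} and the purity of $\tau$, the representation $\rho'$ is a constituent of a representation of $M'$ induced from an irreducible one of slope $w\lambda$, for some $w\in W$. Twist $\rho'$ so that its slope becomes $0$. Being cuspidal, it then satisfies Proposition \ref{bounded}(c) and is bounded. So \eqref{slopezero}, applied to $M'$, shows that $e(\rho')=w\lambda$. After conjugating $(P',\rho')$ we may assume that $e(\rho')=\lambda$. By (1) and Frobenius reciprocity, $r^G_{Q_\lambda}(V')$ has an irreducible quotient of slope $\lambda$.

Now consider the filtration \eqref{geom} of $r^G_{Q_\lambda}i_Q^G(\tau)$. The piece for $w=1$ is $\tau$. The constituents of the piece for $w\notin W_{M_\lambda}$ have slope $\pr_{M_\lambda}(w\lambda)$. This differs from $\lambda$, because $w\lambda\ne\lambda$ has the same norm as $\lambda$. So there is only one constituent of slope $\lambda$, namely $\tau$. Hence $i_Q^G(\tau)=V'$ is irreducible and embeds into $i^G_{Q_\lambda}(\tau)$. The latter is irreducible by the case $Q=Q_\lambda$.
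\end{proof}

\begin{corollary}\label{induced}
Let $V$ be an irreducible representation of $G$ on which $\Lambda$ acts trivially, and embed it into $i_P^G(\rho)$ with $\rho$ irreducible cuspidal. If $V$ is not bounded, then $e(\rho)\neq0$ and $[V]\in\mathcal I_L(G)$.
\end{corollary}
\begin{proof}
Put $\lambda=e(\rho)$. By Proposition \ref{structure} we have $V\cong i_{Q_\lambda}^G(\tau)$ with $\tau$ pure of slope $\lambda$. If $\lambda=0$, then $V=\tau$ is bounded by Proposition \ref{bounded}. So $\lambda\neq0$. Since $\pr_G(\lambda)=e(V)=0$, we get $Q_\lambda\ne G$.
\end{proof}

The following consequence does not refer to a valuation on $L$.

\begin{corollary}\label{indep}
Let $L$ be an algebraically closed field and $\sigma$ an irreducible $L$-representation of a Levi subgroup $M$. The class $[i_P^G(\sigma)]\in\mathcal R_L(G)$ is the same for all $P$ with Levi subgroup $M$.
\end{corollary}
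\begin{proof}
Give $\overline{L(X)}$ a valuation which is trivial on $L$ and satisfies $\nu(X)=1$. Choose an $F$-rational character $\eta$ of $M$ with $M_\eta=M$, and let $\chi(m)=X^{\operatorname{val}_F(\eta(m))}$. Over $\overline{L(X)}$ the representation $\sigma\otimes\chi$ is pure of slope $\eta$. By Proposition \ref{structure}(2), the isomorphism class of $i_P^G(\sigma\otimes\chi)$ over this field does not depend on $P$. For an open pro-$p$ subgroup $H$, the $H$-invariants of the corresponding family over $L[X^{\pm1}]$ form a free module of finite rank. The characteristic polynomial of any Hecke operator on it is therefore independent of $P$. Setting $X=1$ and applying the Brauer--Nesbitt theorem for all $H$ gives the result.
\end{proof}

\section{An Annihilating Operator}

For a standard Levi subgroup $M$ let $s_M$ be its semisimple rank and let $n_M=|N_W(M)/W_M|$, which divides $|W|$. Following \cite[Section 5]{BDK} we put
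$$\mathbb A_j=\prod_{s_M=j}(n_M-T_M),\qquad\mathbb A=\mathbb A_0\mathbb A_1\cdots\mathbb A_{s-1},\qquad c=\prod_{M\ne G}n_M,$$
where $M$ runs through standard Levi subgroups in some fixed order. Expanding the product, we write $\mathbb A=\mathbb A^+-\mathbb A^-$. Here $\mathbb A^\pm$ are finite direct sums of composites of the functors $T_M$, the identity functor being allowed. Thus $\mathbb A$ acts on the $\Kth$-groups of all categories $\mathcal C_E^j$ and of their quotients, compatibly with localization sequences. It also acts on $\mathcal R_L(G)$.

\begin{proposition}\label{operator}
Let $L$ be an algebraically closed field. Then $\mathbb A$ annihilates $\mathcal I_L(G)$, and $\mathbb Ax\equiv cx$ modulo $\mathcal I_L(G)$ for all $x\in\mathcal R_L(G)$.
\end{proposition}
\begin{proof}
The congruence is clear. Let $\mathcal I^j$ be generated by the classes induced from Levi subgroups of semisimple rank at most $j$, so that $\mathcal I^{-1}=0$ and $\mathcal I^{s-1}=\mathcal I_L(G)$. By \eqref{geom} each $T_M$ preserves $\mathcal I^j$. Let $M$ and $M'$ be standard of semisimple rank $j$, and let $x$ be induced from $M'$. In the expression for $T_Mx$ given by \eqref{geom}, the term of $w$ lies in $\mathcal I^{j-1}$ unless $wM'w^{-1}=M$. In that case it equals $x$ by Corollary \ref{indep}. So, modulo $\mathcal I^{j-1}$, we have $T_Mx\equiv n_Mx$ if $M$ is conjugate to $M'$, and $T_Mx\equiv0$ otherwise. Hence $\mathbb A_j$ maps $\mathcal I^j$ into $\mathcal I^{j-1}$.
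\end{proof}

\section{Surjectivity of the Reduction Map}

We define $N_G$ recursively as $c^{2s}$ times the least common multiple of the $N_M$, where $M$ runs through the proper standard Levi subgroups. For example $N_G=1$ if $s=0$ and $N_G=4$ if $s=1$. This integer depends only on the relative root system, and its prime factors divide $|W|$.

\begin{theorem}\label{main}
We have $N_G\cdot\mathcal R_k(G)\subseteq r_\ell(\Rint(G))$.
\end{theorem}

The theorem follows from three propositions, which are proven at the end of this section. We use the notation of Section \ref{seccat} and write $\iota_E\colon\Kth_0(\mathcal C_E^0)\to\Kth_0(\mathcal C_E)$ for the natural map.

\begin{proposition}\label{devissage}
For $E\in\{k,\KK\}$, the operator $\mathbb A^s$ annihilates the kernel and the cokernel of $\iota_E$.
\end{proposition}

\begin{proposition}\label{special}
There is a homomorphism $d\colon\Kth_0(\mathcal C_\KK)\to\Kth_0(\mathcal C_k)$ such that $d[\mathcal L\otimes\KK]=[\mathcal L/\varpi\mathcal L]$ for every finitely generated $\OO$-torsion-free $\mathcal H$-module $\mathcal L$. It commutes with $\mathbb A$. For every $y\in\Kth_0(\mathcal C_\KK^0)$ there is $u\in\Kth_0(\mathcal C_k^0)\cap r_\ell(\Rint(G))$ with $d\iota_\KK(y)=\iota_k(u)$.
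\end{proposition}

\begin{proposition}\label{lift}
Let $\pi$ be an irreducible $k$-representation on which $\Lambda$ acts trivially. If $r$ is large enough, then $\iota_k[\pi]$ lies in the image of $d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $s$. Let $\pi$ be an irreducible $k$-representation. Unramified $k$-valued characters have Teichm\"uller lifts, so after a twist we may assume that $\Lambda$ acts trivially on $\pi$. By Proposition \ref{lift}, for large $r$ we have $\iota_k[\pi]=d(x)$ with $x\in\Kth_0(\mathcal C_\KK)$. By Proposition \ref{devissage} for $\KK$, we can write $\mathbb A^sx=\iota_\KK(y)$. Let $u$ be attached to $y$ as in Proposition \ref{special}. Then
$$\iota_k(\mathbb A^s[\pi])=d(\mathbb A^sx)=\iota_k(u).$$
Proposition \ref{devissage} for $k$ now shows that $\mathbb A^s(\mathbb A^s[\pi]-u)=0$ in $\mathcal R_k(G)$. By Proposition \ref{operator} this implies
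$$c^{2s}[\pi]-c^su\in\mathcal I_k(G).$$
Let $N$ be the least common multiple of the $N_M$ with $M\neq G$. Since $r_\ell$ commutes with parabolic induction, the induction hypothesis gives $N\cdot\mathcal I_k(G)\subseteq r_\ell(\Rint(G))$. As $u$ lies in the image of $r_\ell$, so does $Nc^{2s}[\pi]=N_G[\pi]$.
\end{proof}

\subsection{Proofs of Auxiliary Results}
We first show that $\mathbb A$ annihilates all graded pieces of the support filtration except the bottom one.

\begin{lemma}\label{graded}
We have $\mathcal C_E^s=\mathcal C_E$. For $j\geq1$ and $n\geq0$, the operator $\mathbb A$ is zero on $\Kth_n(\mathcal C_E^j/\mathcal C_E^{j-1})$.
\end{lemma}
\begin{proof}
Localization identifies $\mathcal C_E^j/\mathcal C_E^{j-1}$ with the direct sum of the categories of $(\mathcal H_E)_{\mathfrak p}$-modules of finite length. Here $\mathfrak p$ runs through the primes of $Z\otimes_{\OO}E$ whose residue field $\kappa$ has transcendence degree $j$ over $E$. By Lemma \ref{linear} and the Eilenberg--Watts theorem, $\mathbb A^\pm$ is the tensor product with a finitely generated $\mathcal H$-bimodule $\mathcal M^\pm$ on which the two actions of $Z$ agree. So $\mathbb A^\pm$ respects this decomposition, and we may fix $\mathfrak p$.

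Let $D=\mathcal H\otimes_Z\kappa$, a finite-dimensional $\kappa$-algebra, and let $B$ be its largest semisimple quotient. Let $L$ be an algebraic closure of $\kappa$, and put $D_L=D\otimes_\kappa L$ and $B_L=B\otimes_\kappa L$. Let $V$ be a simple $D_L$-module. It is an irreducible $L$-representation of $G$ with trivial action of $\Lambda$, and $\zeta_V(\mathfrak Z)$ generates $\kappa$ as a field over $E$. Embed $V$ into $i_P^G(\rho)$, where $\rho$ is an irreducible cuspidal representation of $M$.

Choose $z\in\mathfrak Z$ with $\zeta_V(z)$ transcendental over $E$, and a real valuation $\nu$ on $L$ which is trivial on $E$ and satisfies $\nu(\zeta_V(z))<0$. Then $V$ is not bounded. Corollary \ref{induced} and Proposition \ref{operator} give
\begin{equation}\label{kill}
\mathbb A[V]=0\quad\text{in }\mathcal R_L(G).
\end{equation}
The field $E'$ generated over $E$ by $\omega_\rho(\Lambda_M)$ has transcendence degree at most $s$, because $\omega_\rho$ is trivial on $\Lambda$. If $j>s$, we can choose $z$ and $\nu$ such that $\nu$ is even trivial on $E'$. Then $e(\rho)=0$, which contradicts Corollary \ref{induced}. So $D=0$ if $j>s$, which proves the first assertion.

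By Quillen's d\'evissage theorem (\cite[\S5]{Qui}), the categories of finite-dimensional $B$-modules, of finite-dimensional $D$-modules and of $(\mathcal H_E)_{\mathfrak p}$-modules of finite length have the same $\Kth$-groups. On $B$-modules, $\mathbb A^\pm$ is the tensor product with
$$\mathcal N^\pm=\mathcal M^\pm\otimes_{\mathcal H}B,$$
a finite-dimensional module over $D\otimes_\kappa B^{\mathrm{op}}$. Since $B$ is semisimple, any such module $\mathcal N$ defines an exact functor $\mathcal N\otimes_B-$ from $B$-modules to $D$-modules, and short exact sequences of such modules give short exact sequences of functors. By the additivity theorem (\cite[\S3]{Qui}), the induced map on $\Kth_n$ depends only on the composition factors of $\mathcal N$. It remains to show that $\mathcal N^+$ and $\mathcal N^-$ have the same composition factors.

Non-isomorphic simple modules have no common constituent after extension of scalars, so this can be checked over $L$. Every simple $D_L\otimes_LB_L^{\mathrm{op}}$-module is the tensor product of simple modules for the two factors. It is therefore enough to show, for each primitive idempotent $\varepsilon\in B_L$, that the $D_L$-modules
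$$(\mathcal N^\pm\otimes_\kappa L)\varepsilon=\mathbb A^\pm(B_L\varepsilon)$$
have the same composition factors. This follows by applying \eqref{kill} to the constituents of $B_L\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{devissage}]
We drop the index $E$. The localization theorem (\cite[\S5]{Qui}) gives exact sequences
$$\Kth_n(\mathcal C^{j-1}/\mathcal C^0)\to\Kth_n(\mathcal C^j/\mathcal C^0)\to\Kth_n(\mathcal C^j/\mathcal C^{j-1}).$$
By Lemma \ref{graded} and induction, $\mathbb A^j$ is zero on $\Kth_n(\mathcal C^j/\mathcal C^0)$. Hence $\mathbb A^s$ is zero on $\Kth_n(\mathcal C/\mathcal C^0)$. We conclude by the exact sequence
\[\Kth_1(\mathcal C/\mathcal C^0)\to\Kth_0(\mathcal C^0)\xrightarrow{\ \iota\ }\Kth_0(\mathcal C)\to\Kth_0(\mathcal C/\mathcal C^0).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
Every $V\in\mathcal C_\KK$ is spanned by a finitely generated $\mathcal H$-submodule $\mathcal L$. To see that $[\mathcal L/\varpi\mathcal L]$ does not depend on $\mathcal L$, it suffices, since $\mathcal H$ is noetherian, to compare two choices with $\varpi\mathcal L\subseteq\mathcal L'\subseteq\mathcal L$. For these we have the exact sequence
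$$0\to\mathcal L/\mathcal L'\xrightarrow{\ \varpi\ }\mathcal L'/\varpi\mathcal L'\to\mathcal L/\varpi\mathcal L\to\mathcal L/\mathcal L'\to0.$$
Additivity follows by taking the intersection of $\mathcal L$ with a subobject and its image in the quotient. So $d$ exists. It commutes with $\mathbb A$, because the functors $\mathbb A^\pm$ are exact, commute with base change and preserve finite generation.

For the last claim we may assume that $y=[V]$ with $V$ simple. Then $Z$ acts on $V$ through a subring $Z'$ of a finite field extension $\KK'$ of $\KK$. Suppose that $Z'$ lies in the ring of integers of $\KK'$. Then it is finite over $\OO$, so $\mathcal L$ is admissible over $\OO$ by Theorem \ref{dhkm}. Hence $V\otimes_\KK\Ql$ is integral and we can take $u=r_\ell[V\otimes_\KK\Ql]$. Otherwise $Z'$ contains an element $z$ of negative valuation. As $\OO$ is henselian, all coefficients of the minimal polynomial of $z^{-1}$ except the leading one lie in $\varpi\OO$. Thus $1\in\varpi\OO[z]$. So $\mathcal L=\varpi\mathcal L$ and we can take $u=0$.
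\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Fix a level for which Theorem \ref{resolution} applies to $\pi$. Choose $r$ so large that $\mathcal S$ contains the modules $\cInd_{\Lambda U_\phi}^G(\OO)$ for all $\phi\in\mathcal F$. Then $\iota_k[\pi]$ is an alternating sum of classes $[\cInd_{G_\phi}^G(\tau)]$, where $\tau$ is a finite-dimensional $k$-representation of the finite group $G_\phi/\Lambda U_\phi$. Such a $\tau$ is defined over a finite field. So by Brauer's theorem (\cite[Theorem 33]{Ser}), its class is an integral combination of classes $[\mathcal T/\varpi\mathcal T]$, where the $\mathcal T$ are representations of this finite group on free $\OO$-modules of finite rank. Compact induction is exact, and
\[[\cInd_{G_\phi}^G(\mathcal T/\varpi\mathcal T)]=d[\cInd_{G_\phi}^G(\mathcal T\otimes\KK)].\qedhere\]
\end{proof}

\section{Elliptic Brauer Characters}

In this section $F$ has characteristic zero and $G$ has compact center, so that $\Lambda$ is trivial. The set $G_c$ of compact elements is open and closed in $G$. An element $g\in G_c$ is called \emph{$\ell$-regular} if the closure of $\langle g\rangle$ has pro-order prime to $\ell$. These elements form an open and closed subset $G_{\ell'}$, which is the union of the compact open subgroups of pro-order prime to $\ell$.

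For $y\in\Rint(G)$ let $\Theta_y$ be its Harish-Chandra character, a locally integrable function (\cite{HC}). If $H$ is a compact open subgroup of pro-order prime to $\ell$, then the multiplicities of the irreducible representations of $H$ in $y$ are determined by $r_\ell(y)$. So $\Theta_y|_{G_{\ell'}}$ depends only on $r_\ell(y)$. Given $x\in\mathcal R_k(G)$, Theorem \ref{main} provides $y$ with $r_\ell(y)=N_Gx$, and we put
$$\Theta_x=N_G^{-1}\,\Theta_y|_{G_{\ell'}}.$$
On each $H$ as above this function represents the character of the lift of $x|_H$ to characteristic zero. It is therefore the Brauer character of $x$ (cf.\ \cite{Dat12}). In particular Brauer characters are locally integrable.

\begin{theorem}\label{elliptic}
An element $x\in\mathcal R_k(G)$ has a nonzero multiple in $\mathcal I_k(G)$ if and only if $\Theta_x$ vanishes at all regular elliptic elements of $G_{\ell'}$.
\end{theorem}
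\begin{proof}
If a nonzero multiple of $x$ lies in $\mathcal I_k(G)$, then by Theorem \ref{main} for the Levi subgroups a further multiple is the reduction of a combination of properly induced representations. The characters of these vanish on the regular elliptic set.

For the converse, let $\mathbf K=\varinjlim_r\Kth_0(\mathcal C_k)$ be the Grothendieck group of all finitely generated $k[G]$-modules. We first construct an invariant distribution $\Phi$ on $G$ with values in $\mathbf K\otimes\mathbb C$. Let $f\in C_c^\infty(G)$ be supported in a compact open subgroup $H$. Write its average under $H$-conjugation as a combination $\sum a_\tau\chi_\tau$ of irreducible characters of $H$, and put
$$\Phi_H(f)=\vol(H)\sum_\tau a_\tau[\cInd_H^G(r_\ell(\tau))].$$
If $f$ is supported in an open subgroup $H'\subseteq H$, then $\Phi_{H'}(f)=\Phi_H(f)$ by the formula for induced characters. So the $\Phi_H$ agree on intersections and glue to a conjugation-invariant linear map $\Phi$ on $C_c^\infty(G_c)$. We extend it by zero to $C_c^\infty(G)$. For a finite group, the reduction of a class function depends only on its values at $\ell$-regular elements. Hence $\Phi$ is supported on $G_{\ell'}$.

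Choose $y$ with $r_\ell(y)=N_Gx$, and a level for which Theorem \ref{resolution} applies to the constituents of $y$ and of their reductions. Let $\chi_\phi$ be the character of the virtual representation $y^{U_\phi}\otimes\epsilon_\phi$ of $G_\phi$, extended by zero, and put
$$f_y=\sum_{\phi\in\mathcal F}(-1)^{\dim\phi}\vol(G_\phi)^{-1}\chi_\phi.$$
Taking $U_\phi$-invariants commutes with reduction. So Theorem \ref{resolution} shows that $\Phi(f_y)$ is the image of $N_Gx$ in $\mathbf K\otimes\mathbb C$.

By \cite[III.4]{SS}, the orbital integral of $f_y$ at a regular semisimple element $g$ equals $\Theta_y(g)$ if $g$ is elliptic, and it vanishes otherwise. By our assumption, all regular semisimple orbital integrals of $f_y\cdot\mathbf 1_{G_{\ell'}}$ are then zero. Such a function is annihilated by every invariant distribution (\cite{HC}, \cite[Theorem 0]{Kaz}). Thus $\Phi(f_y)=\Phi(f_y\cdot\mathbf 1_{G_{\ell'}})=0$.

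It follows that $\iota_k(nx)=0$ for some $n\geq1$ and some $r$. Proposition \ref{devissage} gives $\mathbb A^s(nx)=0$, and Proposition \ref{operator} gives $c^snx\in\mathcal I_k(G)$.
\end{proof}

\begin{remark}
Together, Theorems \ref{main} and \ref{elliptic} describe the elliptic quotient in characteristic $\ell$ by objects in characteristic zero. The map $x\mapsto\Theta_x$ identifies $(\mathcal R_k(G)/\mathcal I_k(G))\otimes\mathbb Q$ with the rational span of the characters of integral $\Ql$-representations, restricted to the regular elliptic elements of $G_{\ell'}$.
\end{remark}

\end{document}
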